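\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=false,linktocpage=true]{hyperref}

\newtheorem{teore}{Theorem}[section]
\newtheorem{pro}[teore]{Proposition}
\newtheorem{lem}[teore]{Lemma}
\newtheorem{obs}[teore]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\HH}{\mathbf{H}^{1}}
\newcommand{\psib}{\boldsymbol{\psi}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Go}{\mathcal{G}(1,\boldsymbol{0})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\title[Quadratic-type NLS systems: a short proof]{A short proof of the blow-up threshold and of ground state stability for quadratic-type Schr\"odinger systems}
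\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Schr\"odinger systems with general quadratic-type nonlinearities, Noguera and Pastor showed that ground states exist, that they give the sharp threshold between global existence and blow-up, and that they are stable in dimensions $n\leq3$ and unstable in dimensions $n=4,5$. We derive these results from a single variational lemma, in which the computation that produces the elliptic system also produces compactness. The proof needs no splitting of minimizing sequences, no subadditivity and no rearrangement. In particular, the supermodularity assumption on the nonlinearity can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{system}
\begin{cases}
i\alpha_{k}\partial_{t}u_{k}+\gamma_{k}\Delta u_{k}-\beta_{k}u_{k}=-f_{k}(\bu),\qquad k=1,\ldots,l,\\
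\bu(\cdot,0)=\bu_0,
\end{cases}
\end{equation}
for $\bu=(u_1,\ldots,u_l):\R^n\times\R\to\C^l$. Here $1\leq n\leq5$, $\alpha_k,\gamma_k>0$, $\beta_k\geq0$, and the functions $f_k$ grow quadratically. The two- and three-wave models of $\chi^{(2)}$ optics have this form.

For the two-wave model, Hayashi, Ozawa and Tanaka \cite{HOT} constructed ground states and found the threshold for global existence when $n=4$. The threshold for $n=5$ was obtained in \cite{Hamano,NP5}, and Dinh \cite{Dinh1,Dinh2} studied stability and instability. In \cite{NP}, Noguera and Pastor proved all of these results without prescribing a formula for $f_k$. They solve three minimization problems. The Weinstein functional is minimized by rearrangement, the energy at fixed charge by concentration-compactness, and the action on the zero set of the virial functional by rearrangement again. Each set of minimizers is then related to the ground states.

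Among later works, Masaki \cite{Masaki} treats general homogeneous nonlinearities by reduction to the scalar ground state. This requires the same linear part in every equation of the elliptic system, which is not the case here. For a three-wave model, Hirayama and Ikeda \cite{HI} avoid rearrangement by viewing ground states as maximizers of the cubic term under a quadratic constraint. We use the same variational problem.

Our purpose is to give a simpler proof of the sharp criterion of \cite{NP} (Theorems 5.9, 5.14 and 5.16 there) and of its stability theorem (Theorem 6.1). The existence of ground states (Theorem 4.11) and their instability (Theorems 6.16 and 6.17) are proved as well. We keep the labels of \cite{NP} for the hypotheses, and we assume the following throughout.

\begin{itemize}
\item[\textbf{(H1)}] $f_k(\mathbf 0)=0$ for every $k$.
\item[\textbf{(H2)}] The first derivatives of $f_k$ on $\C^l\simeq\R^{2l}$ are globally Lipschitz.
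\item[\textbf{(H3)}] $f_k=\partial F/\partial\overline z_k+\overline{\partial F/\partial z_k}$ for some $F:\C^l\to\C$.
\item[\textbf{(H4)}] $\re F(e^{i\sigma_1\theta}z_1,\ldots,e^{i\sigma_l\theta}z_l)=\re F(\bz)$ for $\theta\in\R$, where $\sigma_k=\alpha_k/\gamma_k$.
\item[\textbf{(H5)}] $F(\lambda\bz)=\lambda^3F(\bz)$ for $\lambda>0$.
\end{itemize}
We also assume that $\re F$ is positive somewhere. This is implicit in \cite{NP}, since otherwise there are no ground states. Two further hypotheses are used only to discuss signs, in Theorem \ref{thm:gs}(iii).
\begin{itemize}
\item[\textbf{(H6)}] $\left|\re\int F(\bu)\,dx\right|\leq\int F(|u_1|,\ldots,|u_l|)\,dx$.
\item[\textbf{(H7)}] $F$ is real on $\R^l$, and $f_k\geq0$ on $[0,\infty)^l$.
\end{itemize}
The supermodularity hypothesis (H8) of \cite{NP} is never used. One assertion of \cite[Theorem 4.11]{NP}, that all components of some ground state are positive, is false in general. We prove the corrected form and give a counterexample in Remark \ref{rem:pos}.

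The main difficulty is the compactness of arbitrary optimizing sequences. The shortest earlier treatment we know is Lieb's method, as presented in \cite[Sections 3.2 and 3.3]{Sabin}. One finds a nonzero weak limit, splits the functional by a Brezis--Lieb lemma, and eliminates the remainder by strict subadditivity. To obtain ground states one must then derive the Euler--Lagrange equation and compare the optimizer with all other solutions. In Lemma \ref{lem:comp} these last two steps, which are needed in any case, replace the splitting and the subadditivity. We take the first variation after passing to the limit, so the weak limit is a solution, and every nonzero solution is too large for any norm to have been lost.

No other variational problem is needed. Stability follows from the concavity of $s\mapsto s^{n/4}$. For $n=4$, one explicit solution gives both sharpness and instability. For $n=5$, one virial inequality with a bounded weight covers both radial and finite-variance data, so the Cauchy problem in weighted spaces is avoided. Instability then follows by taking multiples of a ground state as data.

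The individual devices are classical, and our contribution is to show that so few of them suffice. Localization on cubes is due to Brezis and appears in \cite{Lieb}. Perturbing a minimizing sequence by a fixed test function goes back to Brezis and Lieb \cite{BL}; see also \cite{MS}. Deducing strong convergence from the equation for the weak limit is familiar in combination with Ekeland's principle, as in \cite{FL}; that principle is not needed here. The reflection argument is that of Lopes \cite{Lopes} and Mari\c{s} \cite{Maris}. The thresholds follow Weinstein \cite{W1,W2} and Holmer and Roudenko \cite{HR}, the convexity argument follows \cite{Glassey,OT}, and the passage from compactness to stability follows Cazenave and Lions \cite{CL}. No result of \cite{NP} is used.

Section \ref{sec:pre} fixes the notation and lists the results we quote. Section \ref{sec:lwp} contains the standard local theory, with proofs. Ground states are constructed in Section \ref{sec:gs}. The sharp criterion is proved in Section \ref{sec:dich}, and stability and instability in Section \ref{sec:stab}.

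\section{Preliminaries}\label{sec:pre}

Bold letters denote $\C^l$-valued functions and their spaces, and $C$ is a constant that may change from line to line. We write
\[
\bz\cdot\bw=\re\sum_kz_k\overline w_k,\qquad \mathcal R_\theta\bz=(e^{i\sigma_k\theta}z_k)_{k},\qquad G=\re F,\qquad \ff=(f_k)_k.
\]

\begin{lem}\label{lem:alg}
The map $\ff$ is the gradient of $G$ for this inner product. It is homogeneous of degree $2$, and
\begin{gather}
\ff(\bz)\cdot\bz=3G(\bz),\qquad |G(\bz)|\leq C|\bz|^3,\qquad|\ff(\bz)|\leq C|\bz|^2,\qquad |D\ff(\bz)|\leq C|\bz|,\label{hom}\\
\ff(\mathcal R_\theta\bz)=\mathcal R_\theta\ff(\bz),\qquad \im\sum_k\sigma_kf_k(\bz)\overline z_k=0.\label{gauge}
\end{gather}
\end{lem}

\begin{proof}
By (H3), $f_k=2\partial G/\partial\overline z_k$, which is the first claim. By (H2) and (H5), the functions $G$, $\ff$, $D\ff$ are continuous and homogeneous of degrees $3$, $2$, $1$. This gives \eqref{hom}. Differentiating (H4) in $\bz$ and in $\theta$ gives \eqref{gauge}.
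\end{proof}

In particular, for any open $\Omega\subset\R^n$, the map $\bu\mapsto\int_\Omega G(\bu)$ is Lipschitz on bounded subsets of $\mathbf L^3(\Omega)$. On $\HH$ we define
\begin{gather*}
K(\bu)=\sum_k\gamma_k\|\nabla u_k\|_{L^2}^2,\qquad Q(\bu)=\sum_k\frac{\alpha_k^2}{\gamma_k}\|u_k\|_{L^2}^2,\qquad P(\bu)=\int G(\bu),\\
\mathcal E(\bu)=K(\bu)-2P(\bu),\qquad E(\bu)=\mathcal E(\bu)+\sum_k\beta_k\|u_k\|_{L^2}^2.
\end{gather*}
Thus $Q$ is the charge and $E\geq\mathcal E$ is the energy. We quote only the following linear facts.

\begin{enumerate}
\item[(a)] The Sobolev embeddings and Rellich's theorem. Since $n\leq5$, we have $H^1\subset L^3$ and $W^{1,3/2}\subset L^2$, and the first embedding is compact on cubes.
\item[(b)] For $b>0$, the operator $(b-\Delta)^{-1}$ is convolution with a positive integrable kernel, and it maps $L^s$ into $W^{2,s}$ for $1<s<\infty$ \cite[Chapter V]{Stein}.
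\item[(c)] The Strichartz estimate \cite[Theorem 2.3.3]{Cazenave} for the pair $(r,3)$, where $r=12/n>2$. If $J\ni0$ is an interval, the solution of $i\alpha_k\partial_tv+\gamma_k\Delta v-\beta_kv=g$ given by Duhamel's formula satisfies
\[
\|v\|_{C(J;L^2)}+\|v\|_{L^r(J;L^3)}\leq C\|v(0)\|_{L^2}+C\|g\|_{L^{r'}(J;L^{3/2})}.
\]
\end{enumerate}

\section{Local well-posedness in $H^1$}\label{sec:lwp}

A solution on an interval $J\ni0$ is a function $\bu\in C(J;\HH)$ that satisfies \eqref{system} in the sense of distributions, or equivalently in Duhamel form. We put $X(J)=C(J;\HH)\cap L^r(J;\mathbf W^{1,3})$. The arguments of this section are the usual ones; compare \cite[Chapter 4]{Cazenave}.

\begin{pro}\label{pro:lwp}
For $\bu_0\in\HH$, problem \eqref{system} has a unique maximal solution. It belongs to $X(J)$ on compact subintervals $J$ and depends continuously on $\bu_0$. It is global if it is bounded in $\HH$. Moreover, $Q$ and $E$ are conserved.
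\end{pro}

\begin{proof}
By \eqref{hom} and (H2),
\begin{align*}
|\ff(\bu)-\ff(\bv)|&\leq C(|\bu|+|\bv|)|\bu-\bv|,\\
|\nabla(\ff(\bu)-\ff(\bv))|&\leq C|\bu||\nabla(\bu-\bv)|+C|\bu-\bv||\nabla\bv|.
\end{align*}
H\"older's inequality and $H^1\subset L^3$ give
\begin{equation}\label{bil}
\|\ff(\bu)-\ff(\bv)\|_{L^r(J;W^{1,3/2})}\leq C(\|\bu\|_{X(J)}+\|\bv\|_{X(J)})\|\bu-\bv\|_{X(J)}.
\end{equation}
Passing from $L^r(J)$ to $L^{r'}(J)$ gains a factor $|J|^{1-n/6}$. By (c), the Duhamel map is therefore a contraction on a ball of $X(J)$ when $|J|$ is small in terms of $\|\bu_0\|_{\HH}$. This gives existence, continuous dependence and the continuation criterion. The same estimate without derivatives shows that two solutions in $C(J;\HH)$ with the same datum satisfy $\|\bu-\bv\|_{L^r(J;L^3)}\leq C|J|^{1-n/6}\|\bu-\bv\|_{L^r(J;L^3)}$, with $C$ depending on their $\HH$ bounds. Uniqueness follows.

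For the conservation laws, let $\eta_\epsilon$ be a mollifier in $x$ and put $\bv=\eta_\epsilon*\bu$. Then $\bv\in C^1(J;\mathbf H^s)$ for every $s$, and
\begin{equation}\label{moll}
i\alpha_k\partial_tv_k+\gamma_k\Delta v_k-\beta_kv_k+f_k(\bv)=h_k,\qquad \bh=\ff(\bv)-\eta_\epsilon*\ff(\bu).
\end{equation}
As $\epsilon\to0$ we have $\bv\to\bu$ in $X(J)$. By \eqref{bil}, $\bh\to0$ in $L^r(J;\mathbf W^{1,3/2})\subset L^2(J;\mathbf L^2)$. Equation \eqref{moll} and Lemma \ref{lem:alg} yield
\[
\frac{d}{dt}Q(\bv)=2\sum_k\sigma_k\im\int h_k\overline v_k,\qquad \frac{d}{dt}E(\bv)=-2\int\bh\cdot\partial_t\bv.
\]
After substituting $\partial_t\bv$ from \eqref{moll}, both right-hand sides are bounded by
\[
C\|\bh\|_{W^{1,3/2}}\|\bu\|_{W^{1,3}}+C\|\bh\|_{L^2}\|\ff(\bu)\|_{L^2},
\]
which tends to $0$ in $L^1(J)$.
\end{proof}

\section{Existence of ground state solutions}\label{sec:gs}

By \eqref{gauge}, the standing wave $\mathcal R_{\omega t}\psib$ solves \eqref{system} exactly when
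\begin{equation}\label{ell}
-\gamma_k\Delta\psi_k+b_k\psi_k=f_k(\psib),\qquad k=1,\ldots,l,
\end{equation}
with $b_k=\omega\alpha_k^2/\gamma_k+\beta_k$. In this section $b_1,\ldots,b_l$ are arbitrary positive numbers. We regard $\HH$ as a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm
\[
\|\bu\|^2=K(\bu)+\mathcal Q(\bu),\qquad \mathcal Q(\bu)=\sum_kb_k\|u_k\|_{L^2}^2.
\]
A function $\psib\in\HH$ solves \eqref{ell} if $\langle\psib,\bg\rangle=\int\ff(\psib)\cdot\bg$ for all test functions $\bg$, and hence for all $\bg\in\HH$. A \emph{ground state} is a nonzero solution whose action $I(\psib)=\frac12\|\psib\|^2-P(\psib)$ is least among nonzero solutions. The set of ground states is denoted by $\GG$.

We have $P(\bu)\leq C\|\bu\|^3$. Also, $P(\phi\bz)>0$ if $G(\bz)>0$ and $\phi\geq0$ is a nonzero test function. So there is a largest $\rho\in(0,\infty)$ such that
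\begin{equation}\label{sob}
D(\bu):=\rho^{-1}\|\bu\|^3-3P(\bu)\geq0\qquad\text{for all }\bu\in\HH.
\end{equation}
Testing \eqref{ell} with $\psib$ and using \eqref{sob}, we see that every nonzero solution satisfies
\begin{equation}\label{neh}
\|\psib\|^2=3P(\psib),\qquad I(\psib)=\tfrac16\|\psib\|^2,\qquad \|\psib\|\geq\rho.
\end{equation}
The following lemma is the core of the paper.

\begin{lem}\label{lem:comp}
The set $\GG$ is nonempty, and
\begin{equation}\label{char}
\GG=\{\psib\in\HH:\ \|\psib\|^2=3P(\psib)=\rho^2\}.
\end{equation}
If $\|\bu_m\|^2\to\rho^2$ and $3P(\bu_m)\to\rho^2$, then, after translations, a subsequence of $(\bu_m)$ converges in $\HH$ to an element of $\GG$.
\end{lem}

\begin{proof}
Such sequences exist by homogeneity and the definition of $\rho$. Take any one of them, and tile $\R^n$ by unit cubes $B_j$. Sobolev's inequality on each cube gives
\[
P(\bu_m)\leq C\sum_j\|\bu_m\|_{L^3(B_j)}^3\leq C\|\bu_m\|^2\sup_j\|\bu_m\|_{L^3(B_j)}.
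\]
After translations, $\liminf\|\bu_m\|_{L^3(B_0)}>0$. By Rellich's theorem, a subsequence converges weakly in $\HH$ and strongly in $\mathbf L^3_{\rm loc}$ to some $\psib\neq\mathbf0$.

Fix a test function $\bg$ and $t\in\R$. Since $D\geq0$, $D(\bu_m)\to0$ and $\bg$ has compact support,
\begin{equation}\label{key}
\begin{split}
0&\leq\lim_{m\to\infty}\big[D(\bu_m+t\bg)-D(\bu_m)\big]\\
&=\rho^{-1}\big(\rho^2+2t\langle\psib,\bg\rangle+t^2\|\bg\|^2\big)^{3/2}-\rho^2-3\int\big[G(\psib+t\bg)-G(\psib)\big].
\end{split}
\end{equation}
The last line vanishes at $t=0$, so its derivative vanishes there too. That is, $\langle\psib,\bg\rangle=\int\ff(\psib)\cdot\bg$. Thus $\psib$ is a nonzero solution, and \eqref{neh} gives $\|\psib\|\geq\rho=\lim\|\bu_m\|$. Hence the convergence is strong and $\|\psib\|=\rho$.

By \eqref{neh}, the ground states are therefore exactly the solutions of norm $\rho$, and $\psib$ is one of them. This proves one inclusion in \eqref{char}. Conversely, an element of the right-hand side satisfies \eqref{key} with a constant sequence, so it is a solution of norm $\rho$.
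\end{proof}

The next lemma is standard. It is used only for radial symmetry and for the examples of blow-up.

\begin{lem}\label{lem:reg}
Every solution $\psib\in\HH$ of \eqref{ell} is of class $C^1$ and satisfies $|x|\psib\in\mathbf L^2$.
\end{lem}

\begin{proof}
If $\psib\in\mathbf L^s$ with $3\leq s<\infty$, then $\psib\in\mathbf W^{2,s/2}$ by (b). When $s<n$ this gives $\psib\in\mathbf L^{\tilde s}$ with $1/\tilde s=2/s-2/n\leq1/s-1/15$. Starting from $s=3$ we reach some $s\geq n$, and then every larger finite exponent. Finally, $W^{2,s/2}\subset C^1$ for $s>2n$.

Next, test \eqref{ell} with $w^2\psib$, where $w=\min\{(|x|-R)_+,N\}$. Since $|\nabla w|\leq1$,
\[
\|w\psib\|^2=3\int w^2G(\psib)+\sum_k\gamma_k\int|\nabla w|^2|\psi_k|^2\leq C\|\psib\|_{L^3(|x|>R)}\|w\psib\|^2+C\|\psib\|^2.
\]
Fix $R$ so large that the first term on the right can be absorbed, and let $N\to\infty$.
\end{proof}

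Let $d=\rho^2/6$ be the action of the ground states. It is convenient to normalize the functionals by setting
\[
\kappa=\frac{K}{nd},\qquad q=\frac{\mathcal Q}{(6-n)d},\qquad p=\frac{P}{2d}.
\]

\begin{teore}[Ground states and the sharp constant]\label{thm:gs}
Let $1\leq n\leq5$.
\begin{enumerate}
\item[(i)] Ground states exist, and $\kappa=q=p=1$ on $\GG$.
\item[(ii)] On $\HH$ we have
\begin{equation}\label{GN}
p\leq q^{\frac32-\frac n4}\kappa^{\frac n4}.
\end{equation}
Thus every $\psib\in\GG$ minimizes the Weinstein functional, and
\[
\min_{P(\bu)>0}\frac{\mathcal Q(\bu)^{\frac32-\frac n4}K(\bu)^{\frac n4}}{P(\bu)}=\frac{n^{\frac n4}}{2}(6-n)^{1-\frac n4}\mathcal Q(\psib)^{\frac12}.
\]
\item[(iii)] There is a radial ground state. Under \textnormal{(H6)} it can be chosen with nonnegative components. If \textnormal{(H7)} also holds, each of these components is either everywhere positive or identically zero.
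\end{enumerate}
\end{teore}

\begin{proof}
Let $P(\bu)>0$. Inequality \eqref{sob}, applied to $\bu(\cdot/\lambda)$, reads
\[
6\,p(\bu)^{2/3}\leq\lambda^{n/3}\big[n\lambda^{-2}\kappa(\bu)+(6-n)q(\bu)\big],\qquad\lambda>0.
\]
The choice $\lambda^2=\kappa/q$ gives \eqref{GN}, which is trivial when $P\leq0$. If $\bu\in\GG$, then by \eqref{char} we have $p=1$ and equality at $\lambda=1$. The derivative of the right-hand side vanishes there, which means $\kappa=q$. The equality then gives $\kappa=q=1$. This proves (i) and (ii).

For (iii), let $\psib\in\GG$. Under (H6), replacing each $\psi_k$ by $|\psi_k|$ does not increase the norm and does not decrease $P$. By \eqref{sob} and \eqref{char} the result is again in $\GG$, so in this case we start with nonnegative components.

Suppose that a hyperplane divides the integral defining $\|\psib\|^2$ into equal halves. Let $\psib^\pm$ be the even extensions of $\psib$ from its two sides. Then $\|\psib^\pm\|=\rho$, so $3P(\psib^\pm)\leq\rho^2$. Since $3P(\psib^+)+3P(\psib^-)=2\rho^2$, both extensions belong to $\GG$. Doing this in each coordinate direction in turn and translating, we obtain $\psib\in\GG$ with $\psib(-x)=\psib(x)$. Nonnegativity is preserved.

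Now every hyperplane $\nu^\perp$ through the origin gives equal halves. The corresponding $\psib^+$ is even across $\nu^\perp$ and is $C^1$ by Lemma \ref{lem:reg}. Hence $\partial_\nu\psib(x)=0$ whenever $\nu\perp x$. For $n\geq2$ it follows that $\psib$ is constant on spheres about the origin, and for $n=1$ it is already even. The last claim follows from (b), because $\psi_k=(b_k-\gamma_k\Delta)^{-1}f_k(\psib)$ and $f_k(\psib)\geq0$.
\end{proof}

\begin{obs}\label{rem:pos}
Zero components cannot be excluded, even under \textnormal{(H1)--(H8)}. Take $F=\frac12\overline z_1(z_2^2+z_3^2)$, $(\alpha_1,\alpha_2,\alpha_3)=(2,1,1)$ and $\gamma_k=1$, which is one of the examples in \cite{NP}. A real solution satisfies $-\Delta\psi_j+b_j\psi_j=\psi_1\psi_j$ for $j=2,3$. Testing each equation with the other component gives $(b_2-b_3)\int\psi_2\psi_3=0$. So no solution has all components positive when $\beta_2\neq\beta_3$.
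\end{obs}

\begin{obs}
We allow complex ground states, as stability requires: the orbit $\mathcal R_{\omega t}\psib$ does not stay real. Under \textnormal{(H6)}, Theorem \ref{thm:gs}(iii) shows that the least action among real solutions is also $d$. The thresholds below are therefore the same under either convention.
\end{obs}

\section{Global solutions versus blow-up}\label{sec:dich}

From now on we take $b_k=\alpha_k^2/\gamma_k$ in \eqref{ell}, whatever the coefficients $\beta_k\geq0$ in \eqref{system}. Then $\mathcal Q=Q$, and as in \cite{NP} we write $\Go$ for $\GG$. By \eqref{GN},
\begin{equation}\label{energy}
\frac Ed\geq\frac{\mathcal E}{d}=n\kappa-4p\geq n\kappa-4q^{\frac32-\frac n4}\kappa^{\frac n4}.
\end{equation}

\subsection{A virial identity}

\begin{lem}\label{lem:vir}
Let $\bu$ solve \eqref{system}, and let $\varphi:\R^n\to\R$ be smooth and bounded with all its derivatives. Then $V(t)=\sum_k\frac{\alpha_k^2}{\gamma_k}\int\varphi|u_k(t)|^2$ is of class $C^2$, and
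\begin{align*}
V'&=2\sum_k\alpha_k\im\int\overline u_k\,\nabla\varphi\cdot\nabla u_k,\\
V''&=\sum_k\gamma_k\int\big[4D^2\varphi(\nabla u_k,\nabla\overline u_k)-\Delta^2\varphi\,|u_k|^2\big]-2\int\Delta\varphi\,G(\bu).
\end{align*}
\end{lem}

\begin{proof}
Suppose first that $\bu\in C^1(J;\mathbf H^s)$ for every $s$. The first formula follows from \eqref{system}, and the nonlinear terms cancel by \eqref{gauge}. The operator $A=2\nabla\varphi\cdot\nabla+\Delta\varphi$ is skew-symmetric, and a second differentiation gives
\[
V''=2\sum_k\alpha_k\im\int\partial_t\overline u_k\,Au_k=-2\sum_k\gamma_k\re\int\Delta\overline u_k\,Au_k-2\int\ff(\bu)\cdot A\bu.
\]
Integration by parts turns the first term on the right into the stated quadratic term. By Lemma \ref{lem:alg},
\[
\int\ff(\bu)\cdot A\bu=\int\big[2\nabla\varphi\cdot\nabla(G(\bu))+3\Delta\varphi\,G(\bu)\big]=\int\Delta\varphi\,G(\bu).
\]
In general, apply this computation to the function $\bv$ in \eqref{moll}. Each of the two differentiations produces an extra term bounded by $C\|\bh\|_{L^2}\|\bv\|_{\HH}$. Integrate in time and let $\epsilon\to0$.
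\end{proof}

\subsection{Global existence in $H^1$}

\begin{teore}[Global solutions]\label{thm:global}
Let $\bu_0\in\HH$ and $\psib\in\Go$. The solution of \eqref{system} is global and bounded in $\HH$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\leq3$;
\item[(ii)] $n=4$ and $Q(\bu_0)<Q(\psib)$;
\item[(iii)] $n=5$, $Q(\bu_0)K(\bu_0)<Q(\psib)K(\psib)$ and
\begin{equation}\label{below}
Q(\bu_0)E(\bu_0)<Q(\psib)\mathcal E(\psib).
\end{equation}
\end{enumerate}
In case \textnormal{(iii)}, $Q(\bu_0)K(\bu(t))<Q(\psib)K(\psib)$ for all $t$.
\end{teore}

\begin{proof}
We may assume $\bu_0\neq\mathbf0$. By Proposition \ref{pro:lwp} it suffices to bound $\kappa(\bu(t))$. Inequality \eqref{energy} does so if $n\leq3$, and also if $n=4$ and $q<1$.

For $n=5$, Theorem \ref{thm:gs}(i) gives $Q(\psib)=\mathcal E(\psib)=d$ and $K(\psib)=5d$. Put
\[
e=\frac{Q(\bu_0)E(\bu_0)}{Q(\psib)\mathcal E(\psib)}=\frac{qE}{d},\qquad y(t)=\frac{Q(\bu_0)K(\bu(t))}{Q(\psib)K(\psib)}=q\,\kappa(\bu(t)).
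\]
Multiplying \eqref{energy} by $q$ and using \eqref{below}, we get
\begin{equation}\label{trap}
5y(t)-4y(t)^{5/4}\leq e<1.
\end{equation}
So the continuous function $y$ never equals $1$, and $y(0)<1$ implies $y(t)<1$ for all $t$.
\end{proof}

\subsection{Blow-up results}

For $n=4$, the pseudo-conformal image of a standing wave shows that the strict inequality in Theorem \ref{thm:global}(ii) cannot be relaxed.

\begin{teore}[$L^2$-critical case]\label{thm:n4}
Let $n=4$ and $\beta_k=\beta\alpha_k^2/\gamma_k$ for some $\beta\geq0$. Let $\psib$ be any nonzero solution of \eqref{ell}, and let $T>0$. The solution of \eqref{system} with datum $\bu_0=\mathcal R_{-|x|^2/(4T)}\psib$ has charge $Q(\psib)$ and blows up at time $T$. More precisely, $(1-t/T)^2K(\bu(t))\to K(\psib)$ as $t\uparrow T$.
\end{teore}

\begin{proof}
For $t<T$ put
\[
s=1-\frac tT,\qquad\Theta=\frac1s\Big(t-\frac{|x|^2}{4T}\Big)-\beta t,\qquad\bw=s^{-2}\psib\Big(\frac xs\Big),\qquad\bu=\mathcal R_\Theta\bw.
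\]
By Lemma \ref{lem:reg}, $\bu\in C((-\infty,T);\HH)$. Differentiation gives
\[
\partial_t\Theta+|\nabla\Theta|^2+\beta=s^{-2},\qquad\partial_tw_k+2\nabla\Theta\cdot\nabla w_k+\Delta\Theta\,w_k=0.
\]
By \eqref{ell} and Lemma \ref{lem:alg}, it follows that
\[
(i\alpha_k\partial_t+\gamma_k\Delta-\beta_k)u_k=e^{i\sigma_k\Theta}\big(\gamma_k\Delta w_k-s^{-2}b_kw_k\big)=-e^{i\sigma_k\Theta}f_k(\bw)=-f_k(\bu).
\]
So $\bu$ is the solution with datum $\bu_0$, and clearly $Q(\bu_0)=Q(\psib)$. Finally,
\[
s\|\nabla u_k(t)\|_{L^2}=\Big\|\nabla\psi_k-\frac{i\sigma_ks}{2T}\,x\psi_k\Big\|_{L^2}\to\|\nabla\psi_k\|_{L^2}\qquad\text{as }t\uparrow T.\qedhere
\]
\end{proof}

\begin{teore}[$L^2$-supercritical case]\label{thm:n5}
Let $n=5$ and $\psib\in\Go$. Suppose that $\bu_0\in\HH$ satisfies \eqref{below} and $Q(\bu_0)K(\bu_0)>Q(\psib)K(\psib)$. If $|x|\bu_0\in\mathbf L^2$ or $\bu_0$ is radial, then the solution of \eqref{system} blows up in finite time in both time directions.
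\end{teore}

\begin{proof}
We keep the notation $e$, $y$ from the proof of Theorem \ref{thm:global}. Constants may depend on $\bu_0$, but not on $t$ or $R$. By \eqref{trap}, $y(t)>1$ as long as the solution exists. Hence $e\leq e_+y$, where $e_+=\max\{e,0\}<1$, and
\[
8K-20P\leq10E-2K=\frac{10d}{q}(e-y)\leq-2cy,\qquad c:=\frac{5d(1-e_+)}{q}>0.
\]

Choose a smooth, concave, nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(s)=s$ for $s\leq1$ and $\chi$ constant for $s\geq2$. Let $V_R$ be the function of Lemma \ref{lem:vir} for $\varphi=R^2\chi(|x|^2/R^2)$. We have $\varphi=|x|^2$ for $|x|\leq R$, and everywhere
\[
0\leq\varphi\leq|x|^2,\quad|\nabla\varphi|\leq2|x|,\quad D^2\varphi\leq2\,\mathrm{Id},\quad|\Delta\varphi|\leq C,\quad|\Delta^2\varphi|\leq CR^{-2}.
\]
Therefore
\[
V_R''\leq8K-20P+\varepsilon_R\leq-2cy+\varepsilon_R,\qquad\varepsilon_R(t):=CR^{-2}+C\int_{|x|>R}|\bu(t)|^3.
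\]
Suppose that $\bu$ exists on $[0,\infty)$. If $\varepsilon_R\leq cy$ on $[0,T]$, then $V_R''\leq-c$ there, and so
\begin{equation}\label{contra}
0\leq V_R(T)\leq V_R(0)+T|V_R'(0)|-\tfrac c2T^2.
\end{equation}
The two cases differ in the order in which $T$ and $R$ are chosen.

If $|x|\bu_0\in\mathbf L^2$, then $V_R(0)$ and $V_R'(0)$ are bounded uniformly in $R$. Choose $T$ so that the right-hand side of \eqref{contra} is negative for every $R$. Since $\bu([0,T])$ is compact in $\mathbf L^3$, we have $\varepsilon_R\leq c<cy$ on $[0,T]$ for large $R$. This is a contradiction.

If $\bu_0$ is radial, then so is $\bu(t)$, by uniqueness. Strauss' estimate \cite{Strauss},
\[
|x|^4|\bu(x)|^2\leq2\int_{|x|}^\infty s^4|\bu||\partial_s\bu|\,ds\leq C\|\bu\|_{L^2}\|\nabla\bu\|_{L^2},
\]
and the conservation of charge give $\varepsilon_R\leq CR^{-2}(1+y^{1/4})\leq CR^{-2}y$. Choose $R$ so that $\varepsilon_R\leq cy$ for all $t$. Then \eqref{contra} fails for large $T$.

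The same argument applies on $(-\infty,0]$.
\end{proof}

\section{Stability and instability of standing waves}\label{sec:stab}

In this section $\beta_k=0$ for all $k$. Thus $E=\mathcal E$, and every solution $\psib$ of \eqref{ell} gives a standing wave $\mathcal R_t\psib$. Distances are measured in $\HH$.

\subsection{Stability}

\begin{teore}\label{thm:stab}
Let $1\leq n\leq3$. For every $\epsilon>0$ there is $\delta>0$ such that, if $\dist(\bu_0,\Go)<\delta$, then the global solution of \eqref{system} satisfies $\dist(\bu(t),\Go)<\epsilon$ for all $t\in\R$.
\end{teore}

\begin{proof}
Otherwise there are $\epsilon>0$, solutions $\bu_m$ and times $t_m$ such that $\dist(\bu_m(0),\Go)\to0$, while $\bv_m=\bu_m(t_m)$ stays at distance at least $\epsilon$ from $\Go$. On the bounded set $\Go$ we have $q=1$ and $E/d=n-4$. Both functionals are conserved and are Lipschitz on bounded sets, so
\[
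q(\bv_m)\to1,\qquad n\kappa(\bv_m)-4p(\bv_m)\to n-4.
\]
By \eqref{energy}, the sequence $\kappa(\bv_m)$ is bounded, and each of its limit points $s$ satisfies
\[
s^{n/4}\geq1+\tfrac n4(s-1).
\]
Since $s\mapsto s^{n/4}$ is strictly concave, this forces $s=1$. Hence $\kappa(\bv_m)\to1$, and then $p(\bv_m)\to1$. Consequently $\|\bv_m\|^2$ and $3P(\bv_m)$ both tend to $6d=\rho^2$. By Lemma \ref{lem:comp} and the translation invariance of $\Go$, we get $\dist(\bv_m,\Go)\to0$ along a subsequence. This is a contradiction.
\end{proof}

\subsection{Instability}

\begin{teore}\label{thm:inst}
Let either $n=4$ and $\psib$ be any nonzero solution of \eqref{ell}, or $n=5$ and $\psib\in\Go$. Then every $\HH$-neighborhood of $\psib$ contains a datum whose solution blows up in finite time.
\end{teore}

\begin{proof}
By Lemma \ref{lem:reg}, $|x|\psib\in\mathbf L^2$. If $n=4$, dominated convergence shows that the data of Theorem \ref{thm:n4} tend to $\psib$ in $\HH$ as $T\to\infty$. If $n=5$, take $\bu_0=a\psib$ with $a>1$. Then $y(0)=a^4>1$ and $e=5a^4-4a^5<1$, so Theorem \ref{thm:n5} applies. Now let $a\downarrow1$.
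\end{proof}

\end{document}
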